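\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Pn}{Proposition}[section]
\newtheorem{La}[Pn]{Lemma}
\theoremstyle{definition}
\newtheorem{Rk}[Pn]{Remark}
\newtheorem{Ee}[Pn]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\epsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\title{On the general bounded solution and the periodic problem for the
nonlinear Schr\"odinger equation with a simple external potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

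\begin{document}
\maketitle

\begin{abstract}
Every solution with bounded derivatives of the focusing or defocusing matrix
nonlinear Schr\"odinger equation with potential $-(t+b)^{-1}$ is expressed
through its initial data by one operator formula. The smooth spatially periodic
solutions are put in one-to-one correspondence with the rapidly decreasing
potentials of a discrete Ablowitz--Ladik system, and their limiting Fourier
amplitudes are computed from the initial data.
\end{abstract}

\section{Introduction}

Darboux transformations supply an integrable equation with finite-dimensional
families of solutions. It is harder to reach all solutions, especially those
that do not decay at infinity. We study this problem for the matrix nonlinear
Schr\"odinger equation with an external potential (MNSEep)
\begin{equation}\label{eq}
2u_t=i(u_{xx}+2\e uu^*u)-(t+b)^{-1}u,\qquad b\in\R .
\end{equation}
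Here $u$ is an $m_2\times m_1$ matrix function, $\e=1$ in the focusing case and
$\e=-1$ in the defocusing case. Sakhnovich \cite{Sa1} gave a nonisospectral zero
curvature representation of \eqref{eq} and built solutions
$u=2\Phi_2^*S^{-1}\Phi_1$ from finite matrices. Nonzero seed solutions were
admitted in \cite{Sa2}. After a shift of $t$ we assume $b=0$, and we consider
$t>0$.

As noted in \cite{Sa2}, the substitution
\[
u(x,t)=t^{-1}e^{ix^2/(2t)}q(x/t,-1/t)
\]
removes the potential. Rapidly decaying data are therefore a matter of classical
inverse scattering (see \cite{Zh} for arbitrary spectral singularities). For the
scalar equation without potential, global flows on non-decaying data were
recently constructed by Kotani, Wang, Xu and Zhang \cite{KWXZ}, who use Toeplitz
operators and require five bounded derivatives, and in the defocusing case by
Klaus \cite{Kl}. These results do not cover the periodic problem for \eqref{eq}.
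If $u\ne0$ is periodic in $x$, then $q$ has an unbounded derivative and blows up
in finite time.

The scalar periodic problem has been studied by PDE methods, since $v=\sqrt t\,u$
solves the cubic equation with coupling $1/t$ that governs polygonal vortex
filaments. Banica and Vega \cite{BV} constructed solutions whose Fourier
coefficients tend, up to logarithmic phases, to prescribed amplitudes $\alpha_k$
as $t\to\infty$ (see also \cite{BrV}). Banica, Luc\`a, Tzvetkov and Vega
\cite{BLTV} proved that the limits $\alpha_k$ exist for data in $H^s$, $s>0$; see
the survey \cite{BV2}. To our knowledge, no formula has been available for the
solution, or for the $\alpha_k$, in terms of the initial data.

In this paper the formula of \cite{Sa1} is extended to \emph{all} smooth solutions
with bounded derivatives, with $S$ and $\Phi_k$ built from the initial data
(Proposition \ref{PnMain}). No decay, smallness or spectral condition is imposed.
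We then show that the smooth periodic solutions are freely parametrized by the
potentials of a discrete system of Ablowitz--Ladik type \cite{AL} with the same
scattering data (Proposition \ref{PnAL}). In other words, their scattering
coefficient is a nonlinear Fourier series \cite{TT}. This gives the limiting
amplitudes explicitly (Proposition \ref{PnAmp}) and a periodic analogue of the
soliton of \cite{Sa1} (Example \ref{Ex}).

We use the classical inversion of Toeplitz operators by factorization \cite{CG},
the Landau--Zener model \cite{Ze}, and the idea of Zakharov and Manakov \cite{ZM}
of computing scattering data from the asymptotic form of a solution. In the scalar
focusing case, a geometric counterpart of Lemma \ref{LaChain} is the recovery of
the corners of a filament in \cite{BV}.

\section{Matrix nonlinear Schr\"odinger equation: bounded solutions}

Let $\mathcal I\subset(0,\infty)$ be an interval and $t_0\in\mathcal I$. A $C^\infty$
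solution of \eqref{eq} on $\R\times\mathcal I$ is called \emph{bounded} if $u$, $u_x$,
$u_{xx}$ and $u_{xxx}$ are bounded in $x$, locally uniformly in $t$. Put
$m=m_1+m_2$ and
\[
j=\begin{bmatrix}I_{m_1}&0\\0&-I_{m_2}\end{bmatrix},\quad
B=\begin{bmatrix}I_{m_1}&0\\0&\e I_{m_2}\end{bmatrix},\quad
U=\begin{bmatrix}0&-\e u^*\\u&0\end{bmatrix},
\]
\[
\xi=x+z,\qquad \lambda=\frac{\xi}{2t},\qquad \theta=\frac{\xi^2}{4t},\qquad
F_0=\frac i2(U^2j-jU_x),
\]
where $z\in\C$ does not depend on $x$ and $t$. By \cite[Proposition 2.1]{Sa1},
equation \eqref{eq} is the compatibility condition of the systems
\begin{equation}\label{lax}
w_x=(-i\lambda j+U)w,\qquad w_t=(i\lambda^2j-\lambda U+F_0)w .
\end{equation}
The block columns of an $m\times m$ matrix $w$ are denoted by $w^{(1)},w^{(2)}$ and
its blocks by $w_{kl}$. We write $w^{-*}=(w^*)^{-1}$, and $w$ is $B$-unitary if
$w^*Bw=B$. An entire matrix function $\cE(z)$ which is $B$-unitary on $\R$ is called
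\emph{admissible}. It satisfies $\cE(\ov z)^*B\cE(z)=B$, so it is invertible
everywhere. The solution $W(x,t,z)$ of \eqref{lax} with $W(0,t_0,z)=I$ is admissible.

To normalize Jost solutions, fix a bounded continuous block diagonal function
$\Lambda(x)=-\Lambda(x)^*$ such that
\[
D_0(x)=\int_0^x\big(it_0U(x',t_0)^2j-\Lambda(x')\big)dx'
\]
is bounded. The choice $\Lambda(x)=it_0U(x,t_0)^2j$ is always possible. For square
integrable data one may take $\Lambda=0$, and for periodic data a constant. Define
block diagonal functions $\Delta_\pm(x,z)$ by
\[
(\Delta_\pm)_x=\xi^{-1}\Lambda\Delta_\pm,\quad \Delta_\pm(\pm1,0)=I,\quad
\lim_{x\to\pm\infty}\big(\Delta_\pm(x,z)-\Delta_\pm(x,0)\big)=0 .
\]
Here either $z$ lies in the open upper half-plane $\C_+$, or $z\in\R$ and $\pm\xi>0$.
These functions exist and are holomorphic in $z\in\C_+$, since
$\xi^{-1}-x^{-1}=O(x^{-2})$. They are unitary for real $z$. They and their inverses
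are uniformly bounded, since $\int|\im\xi^{-1}|\,dx\le\pi$. For constant $\Lambda$ we
have $\Delta_\pm=(\pm\xi)^\Lambda$ with the principal branch. For fixed $x$ and
$\eta>0$ put
\[
\omega=i\eta-x,\qquad
\Delta=\diag\{\Delta_-(x,\omega)_{11},\ \Delta_+(x,\omega)_{22}\}.
\]

\begin{La}\label{LaJost}
Let $u$ be a bounded solution. For real $z$ the systems \eqref{lax} have unique joint
solutions $w_\pm$ such that $e^{i\theta j}w_\pm-\Delta_\pm\to0$ as $x\to\pm\infty$.
They are $B$-unitary. Put
\[
\Psi=[\,w_-^{(1)}\ \ w_+^{(2)}\,],\qquad N=\Psi e^{i\theta j}.
\]
Then $N(x,t,\cdot)$ extends to a bounded continuous function on $\ov{\C_+}$,
holomorphic in $\C_+$. Moreover, $N(x,t,\omega)=Z\Delta$, where, as $\eta\to\infty$,
\begin{equation}\label{Z}
Z=I+O(\eta^{-1}),\quad Z_{21}=\frac{tu}{\eta}+O(\eta^{-2}),\quad
Z_{12}=\frac{\e tu^*}{\eta}+O(\eta^{-2}).
\end{equation}
If $\e=-1$, then $|\det N|\ge1$ on $\ov{\C_+}$.
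\end{La}

\begin{proof}
Equation \eqref{eq} gives $(itU^2j)_t=\frac t2(U_xU-UU_x)_x$. Hence the block diagonal
function
\[
D(x,t)=\frac1{2t}\Big(D_0(x)+\frac12\int_{t_0}^ts\,(U_xU-UU_x)(x,s)\,ds\Big)
\]
satisfies $D_x=\frac i2U^2j-\Lambda/(2t)$, and $D$, $D_t$ are bounded in $x$. Put
\[
T=I+\lambda^{-1}T_1+\lambda^{-2}T_2,\qquad T_1=D-\tfrac i2jU,\qquad
T_2=\tfrac14U_x-\tfrac i2jUD .
\]
Then
\[
i[j,T_1]=U,\qquad i[j,T_2]=UT_1-F_0,\qquad (T_1)_x=F_0-\Lambda/(2t).
\]
It follows that, for $|\xi|\ge r$ with $r$ large, the substitution $w=T\wt w$ turns
\eqref{lax} into
\begin{equation}\label{diag}
\wt w_x=\big(-i\lambda j+\xi^{-1}\Lambda+O(\xi^{-2})\big)\wt w,\qquad
\wt w_t=\big(i\lambda^2j+O(\xi^{-1})\big)\wt w,
\end{equation}
locally uniformly in $t$. For real $z$, the function
$\Delta_\pm^{-1}e^{i\theta j}T^{-1}W$ thus solves a system in $x$ with coefficient
$O(x^{-2})$ and a system in $t$ with coefficient $O(x^{-1})$. So it has an invertible
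limit as $x\to\pm\infty$, and the limit does not depend on $t$. Multiplying $W$ on the
right by the inverse of this limit, we get $w_\pm$. Uniqueness is clear, and the
constant matrices $w_\pm^*Bw_\pm$ equal their limit $B$.

Now let $\im z\ge0$ and $\wt w=e^{-i\theta}\Delta_-X$. The first system in
\eqref{diag}, with the normalization of $w_-^{(1)}$, becomes
\begin{equation}\label{volt}
X(x)=\begin{bmatrix}I\\0\end{bmatrix}
+\int_{-\infty}^xe^{i(\theta(x)-\theta(x'))(I-j)}\,O(|x'+z|^{-2})\,X(x')\,dx' .
\end{equation}
Here $|e^{2i(\theta(x)-\theta(x'))}|=e^{-(x-x')\im z/t}\le1$. The iterations converge
uniformly as long as $|x'+z|\ge r$ for all $x'\le x$. Continuing
$N^{(1)}=T\Delta_-X$ by its differential equation in $x$, we get holomorphy and
continuity in $z$ for all $x$. The set of $x$ with $|\xi|<r$ is an interval of length
at most $2r$, on which the coefficient of that equation is bounded. To the right of
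this interval the same Volterra estimate applies, with $\Delta_+$ in place of
$\Delta_-$. So $N^{(1)}$ is bounded in $x$ and $z$. For $z=\omega$, equation
\eqref{volt} shows that the upper block of $X(x)$ is $I+O(\eta^{-1})$ and the lower
block is $O(\eta^{-3})$. The column $N^{(2)}$ is treated in the same way from
$+\infty$. Since $\lambda=i\eta/(2t)$ at $z=\omega$, the form of $T$ gives \eqref{Z}.

Let $\e=-1$. For real $z$, the block $a=(w_+^{-1}w_-)_{11}$ satisfies $a^*a\ge I$, so
$|\det N|=|\det a|\ge1$. If $\det N=0$ at some $z\in\C_+$, then the first system in
\eqref{lax} has a nonzero vector solution $w$ that decays at both ends. This is
impossible, because $(w^*jw)_x=2(\im\lambda)w^*w>0$. Thus the canonical factorization
of $\det N$ (see \cite[Ch.~II]{Ga}) has no Blaschke factor. It has no singular measure
on $\R$, because $\det N$ is continuous and nonzero there. By \eqref{Z} it has no
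factor $e^{icz}$, $c>0$. So $\det N$ is outer, and $|\det N|\ge1$ in $\C_+$.
\end{proof}

The function $\Psi_0(z)=\Psi(0,t_0,z)$ is found from $u(\cdot,t_0)$ by solving a
linear ODE. We have
\begin{equation}\label{fact}
N(x,t,z)=W(x,t,z)\Psi_0(z)e^{i\theta j}
\end{equation}
on $\R$, and hence in $\C_+$. On $\R$ this gives
\begin{equation}\label{Om}
N^*BN=\Omega:=\begin{bmatrix}I&\rho^*e^{-2i\theta}\\ \rho e^{2i\theta}&\e I\end{bmatrix},
\qquad \rho(z):=\big(\Psi_0(z)^*B\Psi_0(z)\big)_{21}.
\end{equation}

Fix $(x,t)$. Let $\cH_0$ consist of the $\C^m$-valued functions $g$, meromorphic in
$\C_+$ and with nontangential boundary values in $L^2(\R)$, such that
\begin{equation}\label{H}
\begin{gathered}
g(z)=O(z^{-1})\ \text{ as } z\to\infty,\\
\Psi_0e^{i\theta j}g\ \text{ is bounded on bounded subsets of }\C_+ .
\end{gathered}
\end{equation}
Let $\cH$ be the closure of $\cH_0$ in $L^2(\R;\C^m)$, and let $P_\cH$ be the orthogonal
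projector onto $\cH$. Put
\begin{equation}\label{node}
S=P_\cH\Omega|_\cH,\qquad Eg=g(\omega),\qquad
[\Phi_1\ \ \Phi_2]=\eta\sqrt{\pi/t}\;E^*\Delta^*j .
\end{equation}
We shall see that $E$ is bounded on $\cH$ for large $\eta$. All these objects are
determined by $x$, $t$, $\eta$ and the initial data. In the defocusing case $\cH$ is the
vector Hardy space $H^2$ of $\C_+$, and $S$ is a Toeplitz operator.

\begin{Pn}\label{PnMain}
Every bounded solution of the focusing or defocusing MNSEep is given by
\begin{equation}\label{main}
u(x,t)=2\lim_{\eta\to\infty}\ \lim_{\delta\to+0}\ \Phi_2^*(S+\delta I)^{-1}\Phi_1 .
\end{equation}
If $\inf_\R|\det\Psi_0|>0$, which always holds for $\e=-1$, then $S$ is invertible and
one may put $\delta=0$. The right-hand side does not change when $\Psi_0$ is multiplied
on the left by an admissible function.
\end{Pn}

\begin{proof}
Such a multiplication changes neither $\rho$ nor \eqref{H}, which proves the last
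statement.

By \eqref{fact} and \eqref{H}, for $g\in\cH_0$ the function $Ng$ is holomorphic, bounded
and $O(z^{-1})$. So multiplication by $N$ is a bounded operator $\cN:\cH\to H^2$, and
\[
S=\cN^*B\cN,\qquad E=N(\omega)^{-1}E_0\cN,
\]
where $E_0$ is evaluation at $\omega$ on $H^2$. Recall that $E_0E_0^*=(4\pi\eta)^{-1}I$.

We claim that the range of $\cN$ is dense. Write $\det N=d\,d_r\,\wt d_r$, where $d$ is
outer and $d_r$, $\wt d_r$ are inner. The factor $d_r$ collects the zeros and the
singular measure lying in $|z|\le r$. By \eqref{Z} there is no factor $e^{icz}$. Hence,
with suitable unimodular constants, $\wt d_r\to1$ in $\C_+$ as $r\to\infty$. Let $f$ be a
bounded holomorphic vector function with $f=O(z^{-1})$. Then
\[
g=N^{-1}d\,\wt d_rf=d_r^{-1}(\operatorname{adj}N)f
\]
belongs to $\cH_0$, because $|d_r|=1$ a.e.\ on $\R$ and $|d_r(z)|\to1$ as $z\to\infty$.
Such $f$ are dense in $H^2$ and $d$ is outer. So the closure of the range contains
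$\wt d_rH^2$ for every $r$. Since $\wt d_rf\to f$ weakly, the claim follows.

If $\inf_\R|\det\Psi_0|>0$, then $\cN$ is also bounded below. Hence $\cN$ and $S$ are
invertible, and $\cN S^{-1}\cN^*=B$. Otherwise $\e=1$ by Lemma \ref{LaJost}, and the
claim gives the strong convergence
\[
\cN(S+\delta I)^{-1}\cN^*=\cN\cN^*(\cN\cN^*+\delta I)^{-1}\to I=B .
\]
In both cases
\begin{equation}\label{ker}
\lim_{\delta\to+0}E(S+\delta I)^{-1}E^*=(4\pi\eta)^{-1}N(\omega)^{-1}BN(\omega)^{-*}.
\end{equation}
Therefore the inner limit in \eqref{main} equals
$-\frac{\eta}{4t}(Z^{-1}BZ^{-*})_{21}$. By \eqref{Z},
$(Z^{-1}BZ^{-*})_{21}=-2tu/\eta+O(\eta^{-2})$, and \eqref{main} follows.
\end{proof}

\begin{Rk}\label{RkRefl}
Let $\e=1$ and $\rho=0$, so that $S=I$. Suppose that the zeros $z_l\in\C_+$ of
$\det\Psi_0$ are simple, and let the vector $p_l$, with blocks $p_{l,1}$ and $p_{l,2}$,
span the kernel of $\Psi_0(z_l)e^{i\theta(x,t,z_l)j}$. Subtracting principal parts, we
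see that $\cH$ is the orthogonal sum of $H^2$ and the closed span of the functions
$p_l/(z-z_l)$. Their Gram matrix is
\begin{equation}\label{gram}
\cG_{ln}=\frac{2\pi i\,p_l^*p_n}{z_n-\ov{z_l}} .
\end{equation}
If $\cG$ and $\cG^{-1}$ are bounded, then \eqref{main} reads
\begin{equation}\label{refl}
u=-\frac{2\pi}{t}\lim_{\eta\to\infty}\eta^2\,\Delta_{22}\sum_{l,n}
\frac{p_{l,2}\,(\cG^{-1})_{ln}\,p_{n,1}^*}{(\omega-z_l)\ov{(\omega-z_n)}}\,\Delta_{11}^* .
\end{equation}
For $\Lambda=0$ and finitely many zeros this is the formula of \cite{Sa1}. In the notation
of that paper, $A_0=\diag\{\ov{z_l}\}$, the rows of $\Pi$ are $p_l^*$, and $S=-t\cG/\pi$.
\end{Rk}

\section{Matrix nonlinear Schr\"odinger equation: periodic solutions}

Let $\cP$ be the set of $C^\infty$ solutions on $\R\times(0,\infty)$ that are
$2\pi$-periodic in $x$. Other periods reduce to this one by scaling. Denote by $|a|$ the
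Hilbert--Schmidt norm of a matrix, and put $\langle k\rangle=1+|k|$. Let $\mathfrak s$ be
the space of sequences $a=(a_k)_{k\in\Z}$ of $m_2\times m_1$ matrices for which all the
norms $\|a\|_p=\sum\langle k\rangle^p|a_k|$, $p\ge0$, are finite. We write
\begin{equation}\label{four}
u=t^{-1/2}\sum_ka_k(t)e^{ikx-ik^2t/2},\quad M_1=\sum_ka_k^*a_k,\quad M_2=\sum_ka_ka_k^*,
\end{equation}
\[
\Theta_t(c)=t^{i\e M_2}\,c\;t^{-i\e c^*c}\,t^{i\e M_1}.
\]
The next lemma is a matrix version, for smooth data, of results of \cite{BLTV,BV}.

\begin{La}\label{LaPDE}
Each smooth periodic function $u(\cdot,t_0)$ extends to a unique $u\in\cP$. The matrices
$M_1$, $M_2$ do not depend on $t$, and there is a unique $\alpha\in\mathfrak s$ such that
\begin{equation}\label{asym}
a_k(t)=\Theta_t(\alpha_k)+O(t^{-1/2}\langle k\rangle^{-p})\qquad(t\to\infty)
\end{equation}
for every $p$. We have $M_1=\sum\alpha_k^*\alpha_k$ and $M_2=\sum\alpha_k\alpha_k^*$. The
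map $u\mapsto\alpha$ is a bijection of $\cP$ onto $\mathfrak s$.
\end{La}

\begin{proof}
The function $v=\sqrt t\,u$ satisfies $v_t=\frac i2v_{xx}+\frac{i\e}tvv^*v$. This equation
is locally well posed in the periodic Sobolev space $H^1$, which is an algebra, and it
preserves smoothness. Integration by parts shows that $M_1$ and $M_2$ are constant and
that
\[
\frac d{dt}\int_0^{2\pi}\tr\Big(v_x^*v_x-\frac\e t(v^*v)^2\Big)dx
=\frac{\e}{t^2}\int_0^{2\pi}\tr\big((v^*v)^2\big)dx .
\]
The last integral is at most $C(1+\|v_x\|_{L^2})$. So the solution exists for all $t>0$,
and $\|v\|_{H^1}$, and with it $\|a\|_0$, is bounded for $t\ge1$.

With $n=(k-k_1)(k-k_3)$ and summation over $k_1-k_2+k_3=k$, we have
\[
a_k'=\frac{i\e}t\sum e^{int}a_{k_1}a_{k_2}^*a_{k_3}.
\]
Put $\wt a_k=a_k-\frac\e t\sum_{n\ne0}n^{-1}e^{int}a_{k_1}a_{k_2}^*a_{k_3}$. Then
\begin{equation}\label{nf}
\wt a_k'=\frac{i\e}t\big(M_2\wt a_k+\wt a_kM_1-\wt a_k\wt a_k^*\wt a_k\big)+t^{-2}f_k(t,a).
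\end{equation}
Here $f$ consists of cubic and quintic convolutions with bounded coefficients. So on
balls of $\|\cdot\|_0$, uniformly in $t\ge1$, the map $f$ is Lipschitz and
$\|f\|_p\le C_p\|a\|_p$. For large $t$ the map $a\mapsto\wt a$ is bi-Lipschitz on such
balls, and $\|\wt a\|_p$ is comparable with $\|a\|_p$. The first term on the right of
\eqref{nf} does not change $|\wt a_k|$. By Gronwall's inequality, all norms $\|a\|_p$ are
therefore bounded for $t\ge1$.

The map $\Theta_t$ is the flow of \eqref{nf} with $f=0$. On bounded sets, the first two
derivatives of $\Theta_t^{\pm1}$ are $O(\ln^2t)$ for large $t$. Hence the sequence
$\Theta_t^{-1}(\wt a_k)$ solves a differential equation whose right-hand side is
$O(t^{-2}\ln^2t)$ in every norm $\|\cdot\|_p$, with Lipschitz constant $O(t^{-2}\ln^4t)$
in $\|\cdot\|_0$. So it has a limit $\alpha$, and \eqref{asym} holds. Substituting
\eqref{asym} into \eqref{four} gives the formulas for $M_1$ and $M_2$. Two solutions with
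the same $\alpha$ thus satisfy the same equation \eqref{nf}. They coincide, because the
Lipschitz constant is integrable at infinity.

Given $\alpha\in\mathfrak s$, define $M_1$ and $M_2$ by these formulas, and take the
solutions with $a_k(\tau)=\Theta_\tau(\alpha_k)$, $\tau=1,2,\dots$ Their conserved matrices
are $M_1$ and $M_2$, and $\|a(\tau)\|_p=\|\alpha\|_p$. So the estimates above hold for them
uniformly in $\tau$, and their limiting sequences tend to $\alpha$. By the
Arzel\`a--Ascoli theorem, a subsequence converges to a solution satisfying \eqref{asym}.
\end{proof}

For an $m_2\times m_1$ matrix $a$ put
\[
L(a)=\begin{bmatrix}-i\e a^*a&0\\0&i\e aa^*\end{bmatrix},\qquad
\mathcal Q(a,s)=\begin{bmatrix}0&-\e a^*e^{is^2/2}\\ae^{-is^2/2}&0\end{bmatrix},
\]
\begin{equation}\label{R}
\cR(a)=\begin{bmatrix}e^{-\pi\e a^*a}&-\e\beta(a)^*\\ \beta(a)&e^{-\pi\e aa^*}\end{bmatrix},
\end{equation}
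\begin{equation}\label{beta}
\beta(a)=\sqrt{2\pi}\,e^{-i\pi/4}\,a\,e^{-\pi\e a^*a/2}\,\Gamma(I+i\e a^*a)^{-1}.
\end{equation}
For a unitary matrix $Y=\diag\{Y_1,Y_2\}$ we have
\begin{equation}\label{cov}
Y\cR(a)Y^{-1}=\cR(Y_2aY_1^*),
\end{equation}
and the same rule holds for $L$ and $\mathcal Q$. We need the Landau--Zener formula in
the following form.

\begin{La}\label{LaLZ}
Let $X(s,s')$ be the propagator, from $s'$ to $s$, of the system $X_s=\mathcal Q(a,s)X$.
For $a$ in a bounded set, $\|X(s,s')\|\le1+C|a|$ for all real $s,s'$, and
\begin{equation}\label{LZ}
X(s,-s)=s^{L(a)}\cR(a)s^{-L(a)}+O(|a|/s)\qquad\text{for all } s>0 .
\end{equation}
In particular, $\cR(a)$ is $B$-unitary.
\end{La}

\begin{proof}
We have $\mathcal Q_s=isj\mathcal Q$ and $ij\mathcal Q^2=L(a)$. For $|s|\ge s_0$ with $s_0$
large, the substitution $X=(I-ij\mathcal Q/s)\wt X$ gives
$\wt X_s=\big(L(a)/s+O(|a|s^{-2})\big)\wt X$. Inside $[-s_0,s_0]$ the propagator is
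$I+O(|a|)$. Since $|s|^{L(a)}$ is unitary, this proves the bound. It also proves
\eqref{LZ} with some matrix $I+O(|a|)$ in the role of $\cR(a)$.

To identify this matrix, we use \eqref{cov} and the singular value decomposition to reduce
to a scalar $a\ne0$. Put $\nu=\e|a|^2$. The components of a vector solution satisfy
\[
X_1''-isX_1'+\nu X_1=0,\qquad X_2=-(a/\nu)e^{-is^2/2}X_1' .
\]
One solution is $X_1=e^{-\pi\nu/4}e^{is^2/4}\mathcal D_{-i\nu}(-e^{i\pi/4}s)$, where
$\mathcal D_{-i\nu}$ is the parabolic cylinder function. We use its asymptotic expansions
\cite[\S\S16.5--16.52]{WW}, which may be differentiated. As $s\to-\infty$ they give
$X_1=|s|^{-i\nu}+o(1)$ and $X_2=o(1)$. As $s\to+\infty$ they give
\[
X_1=e^{-\pi\nu}s^{-i\nu}
+\frac{\sqrt{2\pi}\,e^{-i\pi/4-\pi\nu/2}}{\Gamma(i\nu)}\,e^{is^2/2}s^{i\nu-1}+O(s^{-2})
\]
and $X_2=\beta(a)s^{i\nu}+o(1)$. This is the first column of \eqref{R}. The second column
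follows, since $X$ is $B$-unitary and $\det X=1$.
\end{proof}

From now on $u\in\cP$, $L_k=L(\alpha_k)$, and we choose
\[
\Lambda=\sum_kL_k=\diag\{-i\e M_1,\ i\e M_2\}.
\]
Then
\begin{equation}\label{Del}
\Delta=\eta^\Lambda\diag\{e^{-\pi\e M_1/2},\ e^{-\pi\e M_2/2}\}.
\end{equation}
Also $w_\pm(x+2\pi,t,z)=w_\pm(x,t,z+2\pi)$, so $\rho$ is $2\pi$-periodic.

The interaction between different Fourier modes is described by the block diagonal
unitary solutions of
\begin{equation}\label{fuchs}
V_y=\sum_l\frac{L_l}{y-l}\,V,\qquad y\in\R\setminus\Z .
\end{equation}
For $|y-k|\le\frac12$, the function $|y-k|^{-L_k}V(y)$ solves a system whose coefficient
is bounded uniformly in $k$. We continue $V$ through $y=k$ by requiring this function to
be continuous, and denote its value at $k$ by $V_k=\diag\{V_{k,1},V_{k,2}\}$. Thus
\begin{equation}\label{Vk}
V(k\pm\ell)=\ell^{L_k}V_k+O(\ell)\qquad(0<\ell\le\tfrac12).
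\end{equation}
The coefficient just mentioned differs from $\Lambda/y$ by $O(k^{-2})$ in
$L^1(k-\frac12,k+\frac12)$. Hence $|y|^{-\Lambda}V(y)$ has limits as $y\to\pm\infty$ along
the half-integers. We normalize $V$ so that the first diagonal block of the limit at
$-\infty$ and the second diagonal block of the limit at $+\infty$ are identity matrices.
Put
\begin{equation}\label{gam}
\gamma_k=V_{k,2}^*\,\alpha_kV_{k,1}.
\end{equation}
The estimates above are uniform on each set of sequences $\alpha$ with a fixed rapidly
decreasing majorant. On such a set $\gamma_k$ is therefore continuous under termwise
convergence of $\alpha$. In the scalar case $V=\prod_l|y-l|^{L_l}$, and
\begin{equation}\label{gams}
\gamma_k=\alpha_k\prod_{l\ne k}|k-l|^{-2i\e|\alpha_l|^2}.
\end{equation}

We now introduce the discrete system. For real $z$ put $R_k(z)=\cR(\gamma_ke^{-ikz})$.
This trigonometric polynomial extends to an admissible function. The Jost matrix of the
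system $\Xi_k=R_k\Xi_{k-1}$ is
\[
\Xi_k=\big[\,(R_kR_{k-1}\cdots)^{(1)}\ \ (R_{k+1}^{-1}R_{k+2}^{-1}\cdots)^{(2)}\,\big].
\]
With $\zeta=e^{iz}$, the functions $N_k=e^{-ikzj/2}\,\Xi_k\,e^{ikzj/2}$ satisfy
\begin{equation}\label{rec}
\begin{aligned}
N_k^{(1)}&=\cR(\gamma_k)\diag\{I,\zeta I\}N_{k-1}^{(1)},\\
N_{k-1}^{(2)}&=\diag\{\zeta I,I\}\cR(\gamma_k)^{-1}N_k^{(2)} .
\end{aligned}
\end{equation}
So $N_k$ is a uniform limit of polynomials in $\zeta$ on the closed unit disc, and $\Xi_k$
extends holomorphically to $\C_+$. At $\zeta=0$ we get
\begin{equation}\label{N0}
N_k(0)=\begin{bmatrix}C_k&0\\ \beta(\gamma_k)C_{k-1}&\wt C_k\end{bmatrix},
\end{equation}
\[
C_k=e^{-\pi\e\gamma_k^*\gamma_k}e^{-\pi\e\gamma_{k-1}^*\gamma_{k-1}}\cdots,\qquad
\wt C_k=e^{-\pi\e\gamma_{k+1}\gamma_{k+1}^*}e^{-\pi\e\gamma_{k+2}\gamma_{k+2}^*}\cdots .
\]

\begin{La}\label{LaChain}
The functions $w_\pm(x,t,z)$ are bounded uniformly in real $x,z$ and large $t$. For real
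$z$,
\begin{equation}\label{lim}
\lim_{t\to\infty}t^{-\Lambda}\big(e^{i\theta j}\Psi\big)(t/2,t,z)=V(1/2)\,\Xi_0(z).
\end{equation}
\end{La}

\begin{proof}
Put $y=\xi/t$ and $\phi=e^{i\theta j}w$. By \eqref{four}, the first system in \eqref{lax}
becomes
\begin{equation}\label{phi}
\phi_y=Q\phi,\quad Q=\sum_kQ_k,\quad
Q_k=\sqrt t\,\mathcal Q\big(a_k(t)e^{-ikz},\sqrt t\,(y-k)\big).
\end{equation}
All estimates below are uniform in real $z$. Call a change of a linear system
\emph{negligible} if it adds to the coefficient a term of $L^1(\R)$ norm $O(t^{-1/4})$ and
inserts jumps $I+A_n$ with $\sum\|A_n\|=O(t^{-1/4})$. If the propagators of a system are
uniformly bounded, then by Gronwall's inequality a negligible change alters all of them by
$O(t^{-1/4})$.

Let $\ell_k=t^{-1/4}\langle k\rangle^{-2}$ and $J_k=[k-\ell_k,k+\ell_k]$, and let $\chi_k$ be
the indicator of $J_k$. Put
\[
h_k=\frac{1-\chi_k}{y-k},\qquad h=\sum_k|a_k||h_k|,\qquad Q^0=\sum_k\chi_kQ_k .
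\]
We have $\sup|h_k|=1/\ell_k$ and $\|h_k\|_{L^2}^2=2/\ell_k$, and the total variation
$\operatorname{Var}h_k$ is $4/\ell_k$. Since $\|a\|_2$ is bounded,
\begin{equation}\label{hb}
\sup h+\|h\|_{L^2}^2+\sum_k|a_k|\operatorname{Var}h_k=O(t^{1/4}).
\end{equation}

\emph{Step 1.} Substitute $\phi=(I+P)\wt\phi$, where $P=-\frac it\sum_kh_kjQ_k$. Then
$\|P\|\le t^{-1/2}h=O(t^{-1/4})$. Since $(Q_k)_y=it(y-k)jQ_k$, we have $P_y=Q-Q^0$, up to
the terms and jumps produced by the variation of the $h_k$. These are negligible by
\eqref{hb}. So are the terms of size $O(\sqrt t\,\|P\|^2)=O(t^{-1/2}h^2)$. The remaining
coefficient is
\begin{equation}\label{st1}
\begin{split}
Q^0+QP-PQ^0={}&Q^0+\sum_lh_lL(a_l)\\
&+\frac it\sum_{k\ne l}h_l\,j\,(Q_kQ_l+\chi_kQ_lQ_k).
\end{split}
\end{equation}

\emph{Step 2.} Each block of $Q_kQ_l/t$ is a constant of norm at most $|a_k||a_l|$,
multiplied by $e^{\pm it(k-l)y}$. Let $\wt P$ be the last sum in \eqref{st1}, with each
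such exponential divided by $\pm it(k-l)$. Then $\|\wt P\|\le Ch/t$. The substitution
$\wt\phi=(I+\wt P)\wh\phi$ removes that sum. It produces terms and jumps from the variation
of $h_l$ and $\chi_kh_l$, of total size $O(t^{-3/4})$. It also produces terms bounded by
$Ct^{-1}h(\|Q^0\|+h)$, whose integral is $O(t^{-1/2})$. All of these are negligible.

\emph{Step 3.} The sum $\sum h_lL(a_l)$ is bounded on $\bigcup J_k$, which has measure
$O(t^{-1/4})$, so we may drop it there. Next, replace each $a_k(t)$ by
$\wh a_k=\Theta_t(\alpha_k)$. By \eqref{asym}, this change is negligible in $Q^0$. We have
\begin{equation}\label{Y}
\wh a_k=Y_2\alpha_kY_1^*\qquad\text{for}\quad Y=t^\Lambda t^{-L_k/2}.
\end{equation}
Hence $L(\wh a_k)=t^\Lambda L_kt^{-\Lambda}$ and $\sum L(\wh a_l)=\Lambda=\sum L(a_l)$. The
change in the diagonal term is therefore
\[
\sum_l(h_l-h_0)\big(L(\wh a_l)-L(a_l)\big).
\]
It is negligible by \eqref{asym}, since $\|h_l-h_0\|_{L^1}\le C\ln(t\langle l\rangle)$.

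\emph{Step 4.} The resulting system is \eqref{fuchs}, conjugated by $t^\Lambda$, outside
$\bigcup J_k$. On $J_k$ it is the system of Lemma \ref{LaLZ} with $a=\wh a_ke^{-ikz}$ and
$s=\sqrt t\,(y-k)$. Its propagators are bounded by $\prod_k(1+C|\alpha_k|)$. Thus those of
\eqref{phi} are uniformly bounded too, and so are $w_\pm$.

By \eqref{LZ}, \eqref{cov} and \eqref{Y}, the propagator across $J_k$ is
\[
t^\Lambda\ell_k^{L_k}\cR(\alpha_ke^{-ikz})\ell_k^{-L_k}t^{-\Lambda}
+O\big(t^{-1/4}\langle k\rangle^2|\alpha_k|\big).
\]
By \eqref{Vk} and \eqref{gam}, its main term equals
\[
t^\Lambda V(k+\ell_k)\,R_k\,V(k-\ell_k)^{-1}t^{-\Lambda}+O(\ell_k).
\]
The errors add up to $O(t^{-1/4})$. Let $l<k$, and let $y'\in(l,l+1)$ and $y\in(k,k+1)$ lie
outside the intervals $J_n$. Then the propagator of \eqref{phi} from $y'$ to $y$ is
\[
t^\Lambda V(y)\,R_k\cdots R_{l+1}\,V(y')^{-1}t^{-\Lambda}+O(t^{-1/4}),
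\]
uniformly in $y$ and $y'$. Finally, $e^{i\theta j}w_\pm=t^\Lambda|y|^\Lambda+o(1)$ as
$y\to\pm\infty$. Send one endpoint to $-\infty$ or $+\infty$ along the half-integers and use
the normalization of $V$. For $y\in[\frac14,\frac34]$ we obtain
$e^{i\theta j}\Psi=t^\Lambda V(y)\Xi_0+O(t^{-1/4})$. At $x=t/2$ we have $y\to\frac12$, and
\eqref{lim} follows.
\end{proof}

\begin{Pn}\label{PnAL}
In both the focusing and the defocusing case, the map $u\mapsto\gamma$ is a bijection of
$\cP$ onto $\mathfrak s$. For each $u\in\cP$ there is an admissible function $\cE$ such
that $\Xi_0=\cE\Psi_0$ in $\ov{\C_+}$. In particular,
\begin{equation}\label{nlfs}
\rho(z)=\e\big(\cdots\cR(\gamma_1e^{-iz})\,\cR(\gamma_0)\,\cR(\gamma_{-1}e^{iz})\cdots\big)_{21},
\end{equation}
and $u$ is recovered from $\gamma$ by \eqref{main}, with $\Xi_0$ in place of $\Psi_0$. The
matrices $M_1$, $M_2$ needed in \eqref{Del} are given by
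\begin{equation}\label{M}
\lim_{\eta\to\infty}\lim_{\delta\to+0}4\pi\eta\,E(S+\delta I)^{-1}E^*
=B\diag\{e^{\pi\e M_1},\ e^{\pi\e M_2}\}.
\end{equation}
\end{Pn}

\begin{proof}
The functions
\[
\cE_t(z)=V(1/2)^{-1}t^{-\Lambda}\big(e^{i\theta j}W\big)(t/2,t,z)
\]
are admissible, and $\cE_t\Psi_0\to\Xi_0$ on $\R$ by \eqref{lim}. We show that they form a
normal family for large $t$.

By Lemma \ref{LaChain} and the maximum principle for bounded holomorphic functions,
$N(t/2,t,z)$ is bounded in $\C_+$ uniformly in large $t$. Also
$\im\theta(t/2,t,z)=\im\big(z/4+z^2/(4t)\big)$ is bounded for bounded $z$. So \eqref{fact}
gives
\[
\|\cE_t(z)\|\le C\,|\det\Psi_0(z)|^{-1}\qquad\text{on bounded subsets of }\C_+ .
\]
By Liouville's formula, $|\det\cE_t(z)|$ does not depend on $t$. Hence
$\|\cE_t(\ov z)\|=\|\cE_t(z)^{-1}\|\le C\|\cE_t(z)\|^{m-1}$ on these sets. The function
$\ln|\det\Psi_0|$ is integrable over them with respect to area, since $\det N(0,t_0,\cdot)$
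is bounded, holomorphic and not identically zero. Thus the subharmonic functions
$\ln^+\|\cE_t\|$ are bounded in $L^1_{\rm loc}(\C)$. By the mean value inequality they are
locally uniformly bounded.

Any limit $\cE$ of a sequence $\cE_{t_n}$, $t_n\to\infty$, is admissible and satisfies
$\cE\Psi_0=\Xi_0$ on $\R$, and hence in $\C_+$. So $\rho=(\Xi_0^*B\Xi_0)_{21}$, which is
\eqref{nlfs}. By Proposition \ref{PnMain} we may replace $\Psi_0$ by $\Xi_0$. Formula
\eqref{M} follows from \eqref{ker}, \eqref{Z} and \eqref{Del}. Therefore $\gamma$
determines $u$.

By Lemma \ref{LaPDE}, the map $\alpha\mapsto\gamma$ of $\mathfrak s$ into itself is now
known to be injective, and it remains to show that it is onto. Fix $\gamma\in\mathfrak s$
and let
\[
\mathcal O_k=\{Y_2\gamma_kY_1^*:\ Y_1,Y_2\text{ unitary}\}.
\]
By \eqref{gam}, the map sends $\prod_k\mathcal O_k$ continuously into itself. If $\gamma$ has
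finite support, this product is a compact connected manifold without boundary. By
invariance of domain the image is open. It is also closed, so it contains $\gamma$. For
general $\gamma$, take the preimages of its finite truncations. They satisfy
$|\alpha_k|\le|\gamma_k|$, so a subsequence converges termwise. By continuity, its limit is
mapped to $\gamma$.
\end{proof}

We turn to the computation of the limiting amplitudes from the initial data. For $k\in\Z$
consider the $2\pi$-periodic $\C^m$-valued meromorphic functions $g$ in $\C_+$ with the
following properties: $g$ has boundary values in $L^2(0,2\pi)$, it is bounded as
$\im z\to\infty$, and $\Psi_0e^{ikzj/2}g$ is bounded on bounded subsets of $\C_+$. Let
$\cH^{[k]}$ be the closure of this set in $L^2\big((0,2\pi),dz/(2\pi)\big)$. Let $S_k$ be
the compression to $\cH^{[k]}$ of multiplication by
\[
\Omega_k=\begin{bmatrix}I&\rho^*e^{-ikz}\\ \rho e^{ikz}&\e I\end{bmatrix}.
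\]
Put $E_\infty g=g(i\infty)$ and
\[
K_k=\lim_{\delta\to+0}E_\infty(S_k+\delta I)^{-1}E_\infty^* .
\]
Suppose that $\det\Psi_0\ne0$ in $\ov{\C_+}$, as is always true in the defocusing case.
Then $S_k$ is the semi-infinite block Toeplitz matrix with symbol $\Omega_k$, and $K_k$ is
the upper left $m\times m$ block of $S_k^{-1}$.

\begin{Pn}\label{PnAmp}
For every $u\in\cP$ the matrices $K_k$ exist, and
\begin{equation}\label{sv}
e^{-2\pi\e\alpha_k^*\alpha_k}\quad\text{is similar to}\quad
(K_{k-1})_{11}\big((K_k)_{11}\big)^{-1}.
\end{equation}
In the scalar case, with $M=M_1=M_2$ and $\nu_k=\e|\alpha_k|^2$,
\begin{equation}\label{mod}
\nu_k=\frac1{2\pi}\ln\frac{(K_k)_{11}}{(K_{k-1})_{11}},
\end{equation}
\begin{equation}\label{ph}
\alpha_k=-\frac{e^{i\pi/4}}{\sqrt{2\pi}}\,e^{-\pi\e M-\pi\nu_k/2}\,\Gamma(1+i\nu_k)\,
(K_k)_{21}\prod_{l\ne k}|k-l|^{2i\nu_l}.
\end{equation}
\end{Pn}

\begin{proof}
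By Proposition \ref{PnAL}, $N_k$ is the product of an admissible function and
$\Psi_0e^{ikzj/2}$. So $N_k^*BN_k=\Omega_k$ on $\R$, and multiplication by $N_k$ maps
$\cH^{[k]}$ into the Hardy space of the disc $|\zeta|<1$. By \eqref{N0}, the matrix $N_k(0)$
is invertible. Hence $N_k^{-1}d\,f\in\cH^{[k]}$, where $d$ is the outer factor of
$\det N_k$ and $f$ is any bounded holomorphic vector function in the disc. So this
multiplication has dense range. For $\e=-1$ it is also bounded below, by Lemma
\ref{LaJost}. The argument that gave \eqref{ker} now gives
\[
K_k=N_k(0)^{-1}BN_k(0)^{-*}.
\]
By \eqref{N0},
\[
(K_k)_{11}=(C_k^*C_k)^{-1},\qquad
(K_k)_{21}=-\wt C_k^{-1}\beta(\gamma_k)\,e^{\pi\e\gamma_k^*\gamma_k}\,C_k^{-*}.
\]
The second matrix in \eqref{sv} therefore equals
$C_{k-1}^{-1}e^{-2\pi\e\gamma_k^*\gamma_k}C_{k-1}$. Together with \eqref{gam}, this proves
\eqref{sv} and \eqref{mod}. In the scalar case $C_k\wt C_k=e^{-\pi\e M}$, so
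$(K_k)_{21}=-e^{\pi\e M+\pi\nu_k}\beta(\gamma_k)$. Now \eqref{ph} follows from
\eqref{beta} and \eqref{gams}.
\end{proof}

\begin{Ee}\label{Ex}
Let $m_1=m_2=1$ and $\e=1$. We take the discrete potential to be the Ablowitz--Ladik
soliton. Fix $\kappa>0$ and $\mu\in\R$. Put $c_k=\cosh(\kappa k+\mu)$ and
$\sigma=\sinh\kappa$, so that $c_{k-1}c_{k+1}=c_k^2+\sigma^2$. Define
$\gamma\in\mathfrak s$ by
\begin{equation}\label{sol}
|\gamma_k|^2=\frac1{2\pi}\ln\Big(1+\frac{\sigma^2}{c_k^2}\Big),\qquad
\arg\gamma_k=\frac\pi4+\arg\Gamma(1+i|\gamma_k|^2).
\end{equation}
Then
\[
\cR(\gamma_k)=\frac1{\sqrt{c_{k-1}c_{k+1}}}
\begin{bmatrix}c_k&-\sigma\\ \sigma&c_k\end{bmatrix},
\]
\[
N_k=\frac{e^{-\kappa/2}}{(1-e^{-\kappa}\zeta)\sqrt{c_kc_{k+1}}}
\begin{bmatrix}c_k-c_{k+1}\zeta&\sigma\zeta\\ \sigma&c_{k+1}-c_k\zeta\end{bmatrix}.
\]
Indeed, these matrices satisfy \eqref{rec}, and their first and second columns tend to
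those of $I$ as $k\to-\infty$ and $k\to+\infty$, respectively.

The matrix $N_0=\Xi_0$ is unitary for $|\zeta|=1$, and
$\det N_0=(e^{-\kappa}-\zeta)/(1-e^{-\kappa}\zeta)$. So $\rho=0$, $M=\kappa/\pi$, and the
zeros form the lattice $z_l=i\kappa+2\pi l$, $l\in\Z$. At each of them the kernel of
$\Xi_0$ is spanned by $[e^\mu\ \ {-1}]^T$. Let $p_l$ be the unit vector in the direction of
\[
\begin{bmatrix}e^{\mu-i(x+z_l)^2/(4t)}\\ -e^{i(x+z_l)^2/(4t)}\end{bmatrix}.
\]
The quadratic form of the matrix \eqref{gram} on a finite sequence $(f_l)$ equals
\[
2\pi\int_0^\infty e^{-2\kappa s}\Big|\sum_lf_lp_le^{2\pi ils}\Big|^2ds .
\]
It is comparable with $\sum|f_l|^2$ by Parseval's identity. Proposition \ref{PnAL} and
Remark \ref{RkRefl} now show that
\[
u(x,t)=-\frac{2\pi e^{-\kappa}}t\lim_{\eta\to\infty}\eta^{2+2i\kappa/\pi}
\sum_{l,n\in\Z}\frac{p_{l,2}\,(\cG^{-1})_{ln}\,\ov{p_{n,1}}}
{(i\eta-x-z_l)\,\ov{(i\eta-x-z_n)}}
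\]
is a smooth $2\pi$-periodic solution of the focusing MNSEep for all $t>0$. The double sum
is understood as a scalar product in $\ell^2(\Z)$. The limiting amplitudes of this solution
are given by \eqref{sol} and \eqref{gams}.
\end{Ee}

\begin{Rk}
For data that are not periodic, formula \eqref{main} holds as long as the bounded solution
exists; global existence is proved here only in the periodic case. In the matrix case,
\eqref{sv} gives the singular values of the $\alpha_k$ in closed form. Their unitary factors
depend on the system \eqref{fuchs}, which we do not solve explicitly.
\end{Rk}

\end{document}
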